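# Jacquet modules and poles of the local standard $L$-function for $GE_6$ and the local spin $L$-function for $GSp_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be an irreducible generic representation of $GE_6(F)$ or $GSp_6(F)$, where $F$ is a finite extension of $\mathbb Q_p$. We show that the greatest common divisor of the local Rankin–Selberg integrals for the degree $27$ $L$-function, respectively the spin $L$-function, equals the Langlands–Shahidi $L$-function. There is no assumption on $p$, on ramification or on temperedness. As an application, a generic discrete series representation has a Shalika functional if and only if its $L$-function has a pole at $s=0$.

## 1. Introduction

In 1983 Jacquet, Piatetski-Shapiro and Shalika [JPSS] defined the local $L$-function for $GL_n\times GL_m$ as the greatest common divisor of a family of integrals, and computed it for all generic representations. Every integral representation poses the same problem at the ramified places. Cogdell and Piatetski-Shapiro [CPS] approached it through derivatives, exceptional poles and deformation. It was then solved for the Asai and Bump–Friedberg integrals by Matringe [Ma1, Ma2], and for the exterior square integral of Jacquet and Shalika [JS] by Kewat–Raghunathan [KR] and Jo [Jo].

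Two further integrals have the shape of the Jacquet–Shalika integral. Bump and Ginzburg [BG] represented the spin $L$-function of $GSp_6$ using an Eisenstein series on $GL_2$. Ginzburg [Gi] represented the degree $27$ $L$-function of $GE_6$ using one on $GL_3$. Vo [Vo] studied the local integrals for $GSp_6$. For generic supercuspidal representations of $PGSp_6$, Savin and Weissman [SW] compared them with Shahidi's factors and characterized the pole at $s=0$ by Shalika functionals. For $GE_6$, Pollack, Wan and Zydor [PWZ] showed that a different period, of type $A_1\times A_5$, forces a pole of Shahidi's $L$-function. To our knowledge the greatest common divisor has not been determined for general generic representations of $GSp_6$, nor even for supercuspidal representations of $GE_6$.

In this paper we solve the problem for both groups. Let $r$ be the $27$-dimensional representation or the spin representation of the dual group. Let $L(s,\pi,r)$ and $\gamma(s,\pi,r,\psi)$ be Shahidi's factors. Let $L_{RS}(s,\pi,r)$ be the normalized generator of the fractional ideal spanned by the integrals $Z(s,W,\Phi)$ of Section 2.4. For $\pi$ irreducible and generic, our results are as follows.

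**Discrete series case.** We have $L_{RS}(s,\pi,r)=L(s,\pi,r)$, and this function has a pole at $s=0$ if and only if $\pi$ has a nonzero Shalika functional.

**Tempered case.** We have $L_{RS}(s,\pi,r)=L(s,\pi,r)$. The space of Shalika functionals has dimension at most one, and if it is nonzero then $s=0$ is a pole.

**Non-tempered case.** Write $\pi$ as the standard module attached to a tempered representation $\tau_0$ of a Levi subgroup $M$ and an exponent $\lambda$. Let $r=\bigoplus r_\mu$ be the decomposition under the center of $\widehat M$. Then
$$L_{RS}(s,\pi,r)=\prod_\mu L(s+\langle\lambda,\mu\rangle,\tau_0,r_\mu).$$

The last product is Shahidi's definition of $L(s,\pi,r)$. So we obtain the following.

**Theorem.** *For every irreducible generic representation $\pi$ of $GE_6(F)$ or $GSp_6(F)$,*
$$L_{RS}(s,\pi,r)=L(s,\pi,r).$$
*The integrals satisfy a local functional equation whose $\gamma$-factor is $\gamma(s,\pi,r,\psi)$ up to a unit of $\mathbb C[q^{\pm s}]$.*

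We do not determine the unit, and we do not treat non-generic representations.

The main difficulty is the non-tempered case. There $L(s,\pi,r)$ and $L(1-s,\pi,r^\vee)$ may share a pole, and the functional equation sees only the difference of the two orders. In the essential case we show that genericity forces a moment map to vanish on the two eigenspaces responsible for these poles. One of them then consists of highest weight vectors. Its stabilizer is a parabolic subgroup, and the corresponding Jacquet module produces the full pole.

Section 2 introduces the integrals and a filtration of the ideal they span. Section 3 proves the functional equation. Section 4 computes the $L$-function, and Section 5 treats Shalika functionals.

## 2. Jacquet Modules and Integral Representation

Let $q$ be the cardinality of the residue field of $F$, $\varpi$ a uniformizer, $\nu=|\cdot|$, and $\psi$ a nontrivial additive character. Parabolic induction and the Jacquet module $\pi_P$ are normalized. A *monomial* is a unit of $\mathbb C[q^{\pm s}]$. In $GL_k$, let $N_k$ be the upper unipotent subgroup, $P_k$ the stabilizer of $e_k=(0,\dots,0,1)$, $C_k$ the unipotent radical of $P_k$, and $K_k$ the standard maximal compact subgroup.

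### 2.1. The groups

We treat the following split groups together. The second is needed for an induction. In each case $r$ may be replaced by its dual.

| $G$ | $r$ | type of $L$ | $n$ | $m$ |
|---|---|---|---|---|
| $GE_6=(E_6^{sc}\times\mathbb G_m)/\mu_3$ | dimension $27$ | $D_4$ | $3$ | $3$ |
| Levi subgroup of type $D_5$ in $GE_6$ | its constituent of dimension $10$ | $D_4$ | $2$ | $3$ |
| $GSp_6$ | spin, dimension $8$ | $A_2$ | $2$ | $2$ |

All three have connected center. Fix a Borel subgroup $B=TN$ and a non-degenerate character $\psi_N$ of $N$. Let $L$ be the standard Levi subgroup of the indicated type, and $h$ the sum of its positive coroots. Fix an invariant form on $\mathfrak g$. Let $f\in\mathfrak l$ be the regular nilpotent element of $h$-weight $-2$ such that
$$\psi_f(\exp X):=\psi(\langle f,X\rangle)$$
agrees with $\psi_N$ on $N\cap L$. Superscripts on subspaces of $\mathfrak g$ denote $h$-weights. The following facts are read off from the root systems.

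* Under the center of $L$ we have $\mathfrak g=\mathfrak l\oplus\bigoplus_{i\ne j}\mathfrak g_{ij}$, with roots of type $A_{n-1}$ and $\mathfrak g_{ij}\subset\mathfrak n$ for $i<j$.
* Under the $\mathfrak{sl}_2$ containing $h$ and $f$, each $\mathfrak g_{ij}$ is $\mathrm{Sym}^0\oplus \mathrm{Sym}^{2m}$. (That is, $8=1+7$ for $D_4$ and $6=1+5$ for $A_2$.) The simple root spaces outside $\mathfrak l$ are the lines $\mathfrak g_{i,i+1}^{-2m}$.
* The restriction of $r$ to $\widehat L$ has $n$ one-dimensional constituents $\varepsilon_1,\dots,\varepsilon_n$, with $\varepsilon_1$ the highest weight. As a cocharacter of $T$, $\varepsilon_k$ acts on $\mathfrak g_{ij}$ with weight $\delta_{ik}-\delta_{jk}$.

The $\varepsilon_i$ and the lines $\mathrm{Sym}^0$ define a homomorphism $\iota:GL_n\to G$ which centralizes $h$ and $f$ and sends $\mathrm{diag}(t_i)$ to $\prod\varepsilon_i(t_i)$. Put $\omega_j=\varepsilon_1+\dots+\varepsilon_j$, and let $P(\omega_j)$ be the standard parabolic subgroup it defines. It is maximal for $j<n$, and $\omega_n$ is central.

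Put $U=\exp\mathfrak g^{\ge2}$. The *Shalika subgroup* is $\iota(GL_n)U$, with the character $\iota(g)u\mapsto\psi_f(u)$. The character $\psi_N$ is trivial on $\iota(N_n)$ and equals $\psi_f$ on $U\cap N$.

Let $L_k$ be the Levi subgroup generated by $L$ and the $\mathfrak g_{ij}$ with $i,j\le k$. Let $N^{(k)}$ be the unipotent radical of the corresponding standard parabolic subgroup. Put $R_k=U\cap\overline N\cap L_k$ and $R=R_n$.

The data attached to $r^\vee$ are marked with a star. They have the same $U$ and $R$, and $\iota^*(g)=\iota(w\,{}^tg^{-1}w)$ with $w$ the antidiagonal permutation matrix.

### 2.2. Shahidi's local factors

Each $G$ is a Levi subgroup of $E_7$ or $F_4$. Let $M\subset G$ be a Levi subgroup and $\tau$ an irreducible generic representation of $M$. Then [Sh] defines $\gamma(s,\tau,r',\psi)$ and $L(s,\tau,r')$ for every $\widehat M$-constituent $r'$ of $r$, $r^\vee$ or $\widehat{\mathfrak g}/\widehat{\mathfrak m}$. We extend them multiplicatively to sums, and use the following properties.

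**(S1)** [Sh, Theorem 3.5] The $\gamma$-factor is multiplicative, so it depends only on the supercuspidal support. Unramified twists act on it by shifts of $s$. At archimedean and unramified places it is the Artin factor. A globally generic cuspidal representation $\Pi$ satisfies
$$L^S(s,\Pi,r')=\prod_{v\in S}\gamma(s,\Pi_v,r',\psi_v)\;L^S(1-s,\Pi,r'^\vee).$$

**(S2)** [Sh, §7], [HO] Up to a monomial, $\gamma(s,\tau,r',\psi)=L(1-s,\tau,r'^\vee)/L(s,\tau,r')$. If $\tau$ is tempered, $L(s,\tau,r')$ is holomorphic for $\mathrm{Re}(s)>0$, and hence is determined by the $\gamma$-factor.

**(S3)** [CSh, HM, HO] An irreducible generic $\pi$ equals its standard module $\mathrm{Ind}_P^G\tau$, with $P=MN_P$ and $\tau$ generic and essentially tempered. Moreover $L(s,\tau,\widehat{\mathfrak n}_P^{\vee})$ is finite at $s=1$. By definition $L(s,\pi,r)=L(s,\tau,r)$.

By (S1) and (S2), the last equality holds whenever $\pi=\mathrm{Ind}_P^G\tau$ is irreducible and $\tau$ is generic and essentially tempered.

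### 2.3. Constant terms of Whittaker functions

The next result holds for any split group. It builds on work of Casselman–Shalika, Bushnell–Henniart, Delorme and Lapid–Mao.

**Theorem 2.1** (Matringe [Ma3, §6]). *Let $\pi$ be irreducible and generic, realized in its Whittaker model, and let $P=MN_P$ be a maximal standard parabolic subgroup. There is an $M$-embedding of $\pi_P$ into the space of Whittaker functions on $M$, written $W\mapsto W_P$, such that $W(l)=\delta_P^{1/2}(l)W_P(l)$ whenever $\delta_P(l)$ is small enough in terms of $W$.*

Fix $s_0\in\mathbb C$. Given a locally finite smooth action of $F^\times$, its *index* at $s_0$ is the least $a\geq 0$ such that $(\varpi-q^{s_0})^a$ kills the generalized $\nu^{-s_0}$-eigenspace. The index does not increase on passing to subquotients.

**Lemma 2.2.** *Let $\varepsilon$ be a dominant cocharacter which pairs to $1$ with one simple root and to $0$ with the others, and let $P=P(\varepsilon)$. The maximal order of the pole at $s_0$ of*
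$$\int_{F^\times}W(\varepsilon(t))\,\delta_B^{-1/2}(\varepsilon(t))\,|t|^s\,d^\times t,\qquad W\in\pi,$$
*is the index of $\varepsilon$ on $\pi_P$.*

*Proof.* The integrand vanishes for large $|t|$ and equals $W_P(\varepsilon(t))|t|^s$ for small $|t|$. Now $W_P(\varepsilon(t))$ is a combination of functions $\chi(t)(\log|t|)^{i}$. The order of the pole is one more than the largest $i$ occurring with $\chi=\nu^{-s_0}$. This is at most the index $a$. If $a>0$, choose a vector in the generalized eigenspace not killed by $(\varepsilon(\varpi)-q^{s_0})^{a-1}$. Its image under this operator is a nonzero function on $M$, by Theorem 2.1. Translating by $M$, we can make this function nonzero at $1$, and then $i=a-1$ occurs. $\square$

### 2.4. The integrals

In Sections 2.4 and 2.5 we also allow $F=\mathbb R$. Here $\pi$ is a nonzero smooth $G$-module of Whittaker functions, which for $F=\mathbb R$ is an irreducible Casselman–Wallach representation. Put $a(t)=\prod_j\omega_j(t_j)$.

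**Lemma 2.3.** *Write $x\in R$ as $n\,t(x)\,\kappa$ by the Iwasawa decomposition. There are $c,c'>0$ with $\delta_{B\cap L}(t(x))\ge c\|x\|^{c'}$. If $F$ is $p$-adic and $\delta_{B\cap L}(t(x))\le1$, then $x$ is integral.*

*Proof.* Let $B'$ be the Borel subgroup whose roots are those with $\beta(h)>0$ and the positive ones with $\beta(h)=0$. The roots positive for $B'$ and negative for $B$ are exactly those of $R$. For adjacent Borel subgroups, the Harish-Chandra maps differ by a nonnegative multiple of a coroot, by a computation in $SL_2$. Since $H_{B'}(x)=0$, this gives $H_B(x)=\sum c_\beta\beta^\vee$, where $\beta$ runs over the roots of $R$ and $c_\beta\ge0$.

All roots of $L$ have the same length, so $\rho_L$ is proportional to $h$. Hence $\langle\rho_L,\beta^\vee\rangle>0$ for these $\beta$, and $\|H_B(x)\|\ll\langle\rho_L,H_B(x)\rangle$. Finally, on $\overline N$ we have $\log\|x\|\ll1+\|H_B(x)\|$, and in the $p$-adic case $H_B(x)=0$ only for integral $x$. $\square$

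The simple roots of $L$ are trivial on $a(t)$. So for $p$-adic $F$, the function $x\mapsto W(a(t)x)$ on $R$ is supported in a compact set depending only on the level of $W$. For $F=\mathbb R$, Whittaker functions have moderate growth and decrease rapidly in each simple root. So there is $C$, depending only on $\pi$, such that for every $A$
$$|W(a(t)x)|\le p_A(W)\,\|x\|^{-A}\prod_{j<n}|t_j|^{-C}(1+|t_j|)^{-A}\qquad(t_n=1),\tag{2.1}$$
where $p_A$ is a continuous seminorm.

**Definition.** For $1\le k\le n$, $g\in GL_k$ and $\Phi\in\mathcal S(F^k)$, put $\ell_k(W)(g)=\int_{R_k}W(x\iota(g))\,dx$ and
$$Z_k(s,W,\Phi)=\int_{N_k\backslash GL_k}\ell_k(W)(g)\,\Phi(e_kg)\,|\det g|^{s-(m+1)(n-k)}\,dg,$$
$$J_k(s,W)=\int_{N_{k-1}\backslash GL_{k-1}}\ell_k(W)(g)\,|\det g|^{s-1-(m+1)(n-k)}\,dg.$$
Thus $J_1(s,W)=W(1)$. We write $Z=Z_n$.

The integral $Z$ is the local factor of the global integrals of [BG] and [Gi]; see Proposition 3.2. The integral over $R_k$ is that of $W\psi_f^{-1}$ over $(U\cap N\cap L_k)\backslash(U\cap L_k)$. So $\ell_k(W)$ is left $N_k$-invariant, and $\ell_k$ is $(U\cap L_k,\psi_f)$-equivariant in $W$.

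We have $\delta_B^{1/2}(\iota(\mathrm{diag}(a_i)))=\prod_{i<j}|a_i/a_j|^{m+1}$, and $R$ meets each $\mathfrak g_{ji}$ with $i<j$ in dimension $m$. The Iwasawa decomposition therefore gives
$$Z_k=\int_{K_k}\int_{R_k}\int_{(F^\times)^k}W(a(t)x\iota(\kappa))\,\delta_B^{-1/2}(a(t))\,\Phi(t_ke_k\kappa)\prod_{j\le k}|t_j|^{js}\,d^\times t\,dx\,d\kappa.\tag{2.2}$$
The same formula holds for $J_k$, with $K_{k-1}$, with $k-1$ variables $t_j$, and without $\Phi$.

If $\Phi$ has compact support in the set where the last coordinate is nonzero, then for suitable measures
$$Z_k=\iint\Phi(ty,t)\,|t|^{k(s-(m+1)(n-k))}\,J_k\Big(s,\pi\big(\omega_k(t)\,\iota\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)\big)W\Big)\,dy\,d^\times t.\tag{2.3}$$
If $\omega_n$ acts on $\pi$ by a character $\omega$, then for every $\Phi$
$$Z(s,W,\Phi)=\int_{K_n}J_n(s,\pi(\iota(\kappa))W)\int_{F^\times}\Phi(te_n\kappa)\,\omega(t)|t|^{ns}\,d^\times t\,d\kappa.\tag{2.4}$$

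### 2.5. A filtration of fractional ideals

The following construction is the analogue of the filtration for the exterior square in [Jo, §4]. Fix $k<n$, and put $\mathfrak x=\bigoplus_{i\le k}\mathfrak g_{k+1,i}$ and $\mathfrak y=\bigoplus_{i\le k}\mathfrak g_{i,k+1}$. Both are abelian, and $R_{k+1}=R_k\ltimes\exp\mathfrak x^{\ge2}$. For $j=2,4,\dots,2m+2$ let
$$D_j=\exp\big(\mathfrak x^{\ge j}\oplus\mathfrak l_k^{\ge2}\oplus\mathfrak y^{\ge4-j}\big).$$
Its Lie algebra is the part of degree $\ge2$ of $\mathfrak l_{k+1}$ for the grading by $h+(j-2)\omega_k$, in which $f$ has degree $-2$. So $\psi_f$ is a character of $D_j$, and $\iota(GL_k)$ normalizes the pair $(D_j,\psi_f)$. Note that $D_2=U\cap L_{k+1}$.

The groups $\exp\mathfrak x^j$ and $\exp\mathfrak y^{2-j}$ normalize $(D_j\cap D_{j+2},\psi_f)$, and their commutators lie in $D_j\cap D_{j+2}$. By $\mathfrak{sl}_2$-theory, the resulting pairing
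$$\mathfrak x^j\times\mathfrak y^{2-j}\to F,\qquad(X,Y)\mapsto\langle f,[X,Y]\rangle\tag{2.5}$$
is perfect for $4\le j\le2m$. For $j=2$ it is perfect modulo the Lie algebra of $\iota(C_{k+1})$, which lies in $\mathfrak y^0$.

The remaining space $\mathfrak y^{-2m}$ is the standard representation $F^k$ of $GL_k$. Conjugation by $U\cap L_k$ raises $h$-weights, so it preserves $\psi_N$ on $\exp\mathfrak y$. Therefore, in suitable coordinates,
$$\ell_k(\pi(\exp Y)W)(g)=\psi(e_k\,g\,Y^{-2m})\,\ell_k(W)(g),\qquad Y\in\mathfrak y.\tag{2.6}$$

**Proposition 2.4.** *Let $k<n$. For every $W$ and $\Phi$ there is $W'\in\pi$ with $J_{k+1}(s,W')=Z_k(s,W,\Phi)$.*

*Proof.* Put $\Lambda_j(W)=\int_{\mathfrak x^{\ge j}}\ell_k(\pi(\exp X)W)\,dX$. This is a function on $GL_k$, and the integral converges by Lemma 2.3. By (2.6), the map $\Lambda_{2m+2}=\ell_k$ is $(D_{2m+2},\psi_f)$-equivariant. By descending induction, $\Lambda_j$ is $(D_j,\psi_f)$-equivariant.

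For $X\in\mathfrak x^j$ and $Y\in\mathfrak y^{2-j}$, the conjugate of $\exp Y$ by $\exp X$ lies in $D_{j+2}$. Hence
$$\Lambda_{j+2}(\pi(\exp X\exp Y)W)=\psi(\langle f,[X,Y]\rangle)\,\Lambda_{j+2}(\pi(\exp X)W).$$
So for $\phi\in\mathcal S(\mathfrak y^{2-j})$ we have $\Lambda_j(\pi(\phi)W)=\Lambda_{j+2}(\pi(\hat\phi)W)$, where $\hat\phi$ is the Fourier transform for (2.5). Every element of $\mathcal S(\mathfrak x^j)$ is such a $\hat\phi$. The vectors $\pi(\hat\phi)W$ span $\pi$, by smoothness or by the Dixmier–Malliavin theorem. Thus $\Lambda_j(\pi)\supset\Lambda_{j+2}(\pi)$, and so $\Lambda_2(\pi)\supset\ell_k(\pi)$.

By (2.6), the space $\ell_k(\pi)$ is stable under multiplication by $\Phi(e_kg)$. A change of variables gives $\ell_{k+1}(W')(g)=|\det g|^{-m}\Lambda_2(W')(g)$ for $g\in GL_k$. The proposition follows. $\square$

For $p$-adic $F$, formula (2.3) with $\Phi$ supported near $e_k$ shows that each $J_k$ is a $Z_k$. So the linear spans satisfy
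$$\mathbb C=\langle J_1\rangle\subset\langle Z_1\rangle\subset\langle J_2\rangle\subset\dots\subset\langle J_n\rangle\subset\langle Z_n\rangle.\tag{2.7}$$
In particular $Z(s,W,\Phi)=1$ for some $W$ and some $\Phi$ with $\Phi(0)=0$.

### 2.6. Rationality under deformation

Let $F$ be $p$-adic again, and let $\tau$ be an irreducible generic representation of a Levi subgroup $M$. Let $\mathcal O$ be the ring of regular functions on the torus of unramified characters $\chi$ of $M$. The Jacquet integral on $\mathrm{Ind}_P^G(\tau\chi)$ is polynomial in $\chi$ and is nonzero for every $\chi$ ([CS], [Sh0]). So each polynomial section gives Whittaker functions $W_\chi$ with values in $\mathcal O$.

**Proposition 2.5.**

(i) *There is $D\in\mathcal O[q^{-s}]$, with constant term $1$ and invertible leading coefficient, such that $D\cdot Z(s,W_\chi,\Phi)\in\mathcal O[q^{\pm s}]$ for all data.*

(ii) *If $\pi$ is tempered, then $Z$ and $J_n$ are holomorphic for $\mathrm{Re}(s)>0$. If $\pi$ is in the discrete series, then $J_n$ is holomorphic for $\mathrm{Re}(s)\ge0$.*

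*Proof.* By (2.2) and Lemma 2.3, $Z$ is a finite sum of Mellin transforms of functions
$$\xi(t)=W'_\chi(a(t))\,\delta_B^{-1/2}(a(t))\,\Phi'(t_n),$$
each of which vanishes when some $|t_j|$ is large.

By the geometric lemma [BZ], the Jacquet module of the family along $P(\omega_j)$ has a finite filtration on whose quotients $\omega_j(\varpi)$ acts by units of $\mathcal O$. Let $b_j$ be the monic polynomial with these roots. A Whittaker function whose image in this Jacquet module is zero vanishes at $a(t)$ for small $|t_j|$, uniformly in the other variables. So if $T_j$ denotes translation of $t_j$ by $\varpi$, the function $\prod b_j(T_j)\xi$ has compact support. This gives convergence for large $\mathrm{Re}(s)$, and (i) with $D$ a unit multiple of $\prod b_j(q^{js})$.

For a single $\pi$, we can take for $b_j$ the minimal polynomial of $\omega_j(\varpi)$ on $\pi_{P(\omega_j)}$. By Casselman's criterion its roots have absolute value $\le1$ if $\pi$ is tempered, and $<1$ if $\pi$ is in the discrete series and $j<n$. This gives (ii). $\square$

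Translation by $GL_n$ multiplies $Z$ by $|\det|^{-s}$. So the integrals span a fractional ideal of $\mathbb C[q^{\pm s}]$, which contains $1$ by (2.7).

**Definition.** $L_{RS}(s,\pi,r)$ is the generator of this ideal of the form $Q(q^{-s})^{-1}$, with $Q$ a polynomial and $Q(0)=1$.

## 3. The Local Functional Equation

Put $\Phi^*(y)=\widehat\Phi(yw)$.

**Theorem 3.1.** *For every irreducible generic $\pi$ there is a monomial $c(s)$ such that, for all $W$ and $\Phi$,*
$$Z^*(1-s,W,\Phi^*)=c(s)\,\gamma(s,\pi,r,\psi)\,Z(s,W,\Phi).$$

We prove this for local components of cusp forms, by an argument of Kable [Ka] also used in [KR], and extend it by deformation. The pair $(\psi_N,\iota)$ is unique up to conjugation by $T$ and by diagonal matrices in $GL_n$. Changing it, or changing $\psi$, affects the identity only by a monomial. So we may take all these data to be global.

### 3.1. The global integral

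Let $E$ be a number field with adele ring $\mathbb A$, and write $[H]=H(E)\backslash H(\mathbb A)$. Let $\Pi$ be a unitary globally generic cuspidal representation of $G(\mathbb A)$, on which $\omega_n$ acts by $\omega$. Let $\mathcal E(g,\Phi,s,\omega)$ be the mirabolic Eisenstein series on $GL_n$, as in [JS]. For $\varphi\in\Pi$ put
$$I(s,\varphi,\Phi)=\int_{\mathbb A^\times\backslash[GL_n]}\int_{[U]}\varphi(u\iota(g))\,\psi_f^{-1}(u)\,du\;\mathcal E(g,\Phi,s,\omega)\,dg.$$
The inner integral decreases rapidly on a Siegel set. Indeed $U\iota(N_n)$ lies in the unipotent radical of the group $B'$ of Lemma 2.3, and on diagonal matrices $\delta_{B'}\circ\iota$ is the square of the modulus character of $GL_n$. The functional equation of $\mathcal E$ gives
$$I(s,\varphi,\Phi)=I^*(1-s,\varphi,\Phi^*).\tag{3.1}$$

The following is due to [BG] and [Gi]. We include a proof in our coordinates.

**Proposition 3.2.** *For factorizable data, a large finite set $S$ of places and large $\mathrm{Re}(s)$,*
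$$I(s,\varphi,\Phi)=L^S(s,\Pi,r)\prod_{v\in S}Z(s,W_v,\Phi_v).$$

*Proof.* At an unramified place, Lemma 2.3 shows that only integral $x$ contribute to (2.2). By the Casselman–Shalika formula [CS],
$$Z=\sum_{i_1,\dots,i_n\ge0}\mathrm{tr}\big(t_v\mid V_{i_1\omega_1+\dots+i_n\omega_n}\big)\,q_v^{-s(i_1+2i_2+\dots+ni_n)},$$
where $t_v$ is the Satake parameter and $V_\lambda$ has highest weight $\lambda$. These $V_\lambda$, with these degrees, are exactly the constituents of the symmetric algebra of $r$, each occurring once [HU, §11]. So $Z=L(s,\Pi_v,r)$. It also follows that the product of all the local integrals converges absolutely for large $\mathrm{Re}(s)$, which justifies the rearrangements below.

Let $\varphi_k$ be the Fourier coefficient of $\varphi$ along $(U\cap L_k)N^{(k)}$ for the character $\psi_f\psi_N$. Then $\varphi_n$ is the inner integral of $I$, and $\varphi_1$ is the Whittaker function of $\varphi$.

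Fix $k<n$. By (2.5), the root exchange lemma [GRS, Lemma 7.1] expresses the coefficient along $D_2\iota(C_{k+1})$ as the integral over $\mathfrak x^2(\mathbb A)$ of the coefficient along $D_4$. For $j\ge4$ it expresses the coefficient along $D_j$ as the integral over $\mathfrak x^j(\mathbb A)$ of the one along $D_{j+2}$. We apply this to the $(N^{(k+1)},\psi_N)$-coefficient of $\varphi$, whose character all these groups preserve.

Now expand the coefficient along $D_{2m+2}$ in a Fourier series on $[\mathfrak y^{-2m}]$. The constant term factors through the constant term of $\varphi$ along $P(\omega_k)$, so it vanishes. The other characters form one $GL_k(E)$-orbit. Hence
$$\int_{[C_{k+1}]}\varphi_{k+1}(\iota(c)g)\,dc=\sum_{\gamma\in P_k(E)\backslash GL_k(E)}\int_{\mathfrak x^{\ge2}(\mathbb A)}\varphi_k(\exp X\;\iota(\gamma)g)\,dX.$$
Unfolding $\mathcal E$ gives
$$I=\int_{P_n(E)\backslash GL_n(\mathbb A)}\varphi_n(\iota(g))\Phi(e_ng)|\det g|^s\,dg.$$
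Applying the previous identity for $k=n-1,\dots,1$ turns this into the adelic version of $Z$. $\square$

### 3.2. The real places

**Proposition 3.3.** *Let $F=\mathbb R$. There is a finite union $\Sigma$ of horizontal lines, depending only on $\pi$, such that every $Z(s,W,\Phi)$ is meromorphic on $\mathbb C$ and holomorphic outside $\Sigma$. For each $s_0\notin\Sigma$, some $Z(s_0,W,\Phi)$ is nonzero.*

*Proof.* Fix $k\le n$. For characters $\chi_j=|\cdot|^{z_j}\mathrm{sgn}^{\epsilon_j}$ with $j<k$, put $\mathcal M(\chi,W)=\int W(a(t))\prod\chi_j(t_j)\,d^\times t$.

The center of the enveloping algebra of a Levi subalgebra is finite over that of $\mathfrak g$, through the Harish-Chandra homomorphism. So for some nonzero polynomial $b_j$, the operator $b_j(d\omega_j)$ acts on $\pi$ as an element of $\mathfrak n_{P(\omega_j)}U(\mathfrak g)$.

Let $X$ be a root vector of $\mathfrak n_{P(\omega_j)}$. Then $(XW)(a(t))$ is a constant multiple of $t_jW(a(t))$ if the root is simple, and is zero otherwise. Integration by parts gives
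$$b_j(-z_j)\,\mathcal M(\chi,W)=\mathcal M(\chi\cdot t_j,\;Y_jW)$$
for some $Y_j\in U(\mathfrak g)$.

Iterate this identity and apply it to $\pi(x\iota(\kappa))W$. For $Y\in U(\mathfrak g)$ we have $Y\pi(x)=\pi(x)\mathrm{Ad}(x^{-1})Y$, and $\mathrm{Ad}(x^{-1})Y$ is polynomial in $x$. So by (2.1) we may integrate over $x$ and $\kappa$. This continues $J_k(s,\cdot)$ to a meromorphic family of continuous linear forms, with poles on finitely many horizontal lines. Formula (2.4) gives the same for $Z$.

Let $s_0\notin\Sigma$. We have $J_1\ne0$. If $J_k(s_0,\cdot)\ne0$, then (2.3), with $\Phi$ concentrated near $e_k$, gives $Z_k(s_0,W,\Phi)\ne0$ for some $W$. If $k<n$, Proposition 2.4 then gives $J_{k+1}(s_0,\cdot)\ne0$. The last assertion follows by induction. $\square$

### 3.3. Globalization and specialization

By Krasner's lemma, choose $E$ totally real with a single place $v$ above $p$ and $E_v=F$. Fix a unitary generic supercuspidal representation $\sigma$ of a Levi subgroup, and put $I_\chi=\mathrm{Ind}(\sigma\chi)$.

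**Lemma 3.4.** *For a Zariski dense set of $\chi$, the representation $I_\chi$ is irreducible and is the component at $v$ of a unitary globally generic cuspidal representation.*

*Proof.* We use Poincaré series, as in [Sh, Proposition 5.1] and [PSP]. Take a proper closed set of $\chi$ containing the points of reducibility. Let $z\ne0$ be an element of the Bernstein center which is supported on this component and vanishes on that set. It suffices to find $\Pi$ with $z(\Pi_v)\ne0$.

Choose a unitary $\chi$ with $z(I_\chi)\ne0$. Extend the central character of $I_\chi$ to a unitary automorphic character $\eta$ of the center $Z_G$. The generic constituent of $I_\chi$ is a quotient of $\mathrm{ind}_{Z_GN}^G(\eta_v\psi_N)$. So this space contains a function $\phi_v$ in the image of $z$ with $\phi_v(1)\ne0$.

Choose another finite place $v'$, with large residue field, at which $\eta$ is unramified. Some unramified twist of a generic depth zero supercuspidal representation of the adjoint group has central character $\eta_{v'}$. Let $\phi_{v'}$ be one of its Whittaker functions with $\phi_{v'}(1)\ne0$. Complete these to a factorizable smooth function $\phi$ on $G(\mathbb A)$ with $\phi(1)\ne0$, which is $\eta\psi_N$-equivariant and compactly supported modulo $Z_GN(\mathbb A)$. Put
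$$\mathcal P(g)=\sum_{\gamma\in Z_GN(E)\backslash G(E)}\phi(\gamma g).$$
Since $Z_GN\backslash G$ is quasi-affine, the sum is locally finite. Shrinking the support at a real place, we get $\mathcal P(1)=\phi(1)\ne0$. The function $\mathcal P$ is compactly supported modulo $Z_G(\mathbb A)G(E)$, and it is cuspidal because of $\phi_{v'}$. So it has a nonzero projection to some irreducible cuspidal $\Pi$. Unfolding the inner product shows that $\Pi$ is globally generic, and the choice of $\phi_v$ shows that $z(\Pi_v)\ne0$. $\square$

*Proof of Theorem 3.1.* First let $\pi=\Pi_v$ as in the lemma. Combining (3.1), Proposition 3.2 and (S1) gives
$$\prod_{u\in S}Z^*(1-s,W_u,\Phi_u^*)=\prod_{u\in S}\gamma(s,\Pi_u,r,\psi_u)\,Z(s,W_u,\Phi_u).$$
Vary the data at one place at a time. This shows that the identity of the theorem holds at each $u\in S$ with a meromorphic function $c_u$ independent of the data, and that $\prod c_u=1$.

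For real $u$, the factor $\gamma(s,\Pi_u,r,\psi_u)$ is a ratio of gamma functions. So by Proposition 3.3 the zeros and poles of $c_u$ lie on finitely many horizontal lines. For finite $u$, the function $c_u$ is rational in $q_u^{-s}$.

Suppose that $c_v$ has a zero or pole at $s_1$. It then has one at every point of $s_1+(2\pi i/\log q)\mathbb Z$. For finite $u\ne v$ the ratio $\log q_u/\log q$ is irrational. So every $c_u$ with $u\ne v$ is finite and nonzero at almost all of these points. This contradicts $\prod c_u=1$. Hence $c_v$ is a monomial.

Now consider the family $I_\chi$. By Proposition 2.5 and (S1), the ratio $Z^*/(\gamma Z)$ is rational in $(\chi,q^{-s})$. For a Zariski dense set of $\chi$ it is independent of the data and is a monomial of bounded degree. Hence it equals $c(\chi)q^{-bs}$ for one integer $b$ and one rational function $c$.

At any $\chi_0$, by (2.7) some $Z$ and some $Z^*$ specialize to nonzero rational functions of $q^{-s}$, and so does $\gamma$. Therefore $c$ and $c^{-1}$ are regular at $\chi_0$, and the theorem holds for the Whittaker functions of $I_{\chi_0}$. Finally, every irreducible generic $\pi$ embeds in some such $I_{\chi_0}$, with the same $\gamma$-factor. The Whittaker functional of $I_{\chi_0}$ is unique, so it restricts nontrivially to $\pi$. $\square$

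## 4. Deformation and Computation of the Local $L$-Functions

**Theorem 4.1.** *For each $G$ in Section 2.1 and each irreducible generic $\pi$, we have $L_{RS}(s,\pi,r)=L(s,\pi,r)$.*

Write $\pi=\mathrm{Ind}_P^G\tau$ as in (S3), and let $\lambda$ be the real exponent of $\tau$. Fix $s_0$. Let $d$ and $e$ be the orders of the poles of $L(s,\pi,r)$ and $L_{RS}(s,\pi,r)$ at $s_0$. Let $d^*$ and $e^*$ be the corresponding orders for $r^\vee$ at $1-s_0$. All four are nonnegative, and Theorem 3.1 gives
$$d-e=d^*-e^*.\tag{4.1}$$

### 4.1. The upper bound

We use a deformation argument in the manner of [CPS].

**Proposition 4.2.** *We have $e\le d$ and $e^*\le d^*$.*

*Proof.* Let $\tau_0$ be a tempered twist of $\tau$, and consider $\Xi=Z(s,W_\chi,\Phi)/L(s,\tau_0\chi,r)$ on the family $\mathrm{Ind}(\tau_0\chi)$. For unitary $\chi$, the function $W_\chi$ belongs to the generic summand, which is tempered. So $\Xi$ is holomorphic for $\mathrm{Re}(s)>0$ by Proposition 2.5(ii), and for $\mathrm{Re}(s)<1$ by Theorem 3.1.

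By Proposition 2.5(i), $\Xi$ is a Laurent series in $q^{-s}$ with coefficients in $\mathcal O$, and for unitary $\chi$ it is a Laurent polynomial of bounded degree. The unitary characters are Zariski dense, so $\Xi\in\mathcal O[q^{\pm s}]$. Now specialize to $\tau$. The same argument applies to $r^\vee$. $\square$

If $d=0$ or $d^*=0$, then (4.1) gives $e=d$. **So we assume from now on that $d>0$ and $d^*>0$.** It suffices to prove either $e\ge d$ or $e^*\ge d^*$, and we are free to replace $(r,s_0)$ by $(r^\vee,1-s_0)$.

Let $r=\bigoplus r_\mu$ be the decomposition under the center of $\widehat M$, and put $u_\mu=\mathrm{Re}(s_0)+\langle\lambda,\mu\rangle$. By (S2),
$$r_\mu\text{ contributes to }d\text{ only if }u_\mu\le0,\quad\text{and to }d^*\text{ only if }u_\mu\ge1.\tag{4.2}$$
So at least two of the $r_\mu$ contribute, and $M\ne G$. There remain three cases: $M$ is of type $D_4$ or $D_5$; $M$ is of type $C_2$; or all simple factors of $M$ are of type $A$. We prove the theorem for $n=2$ before $n=3$.

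By (2.7) and Lemma 2.2,
$$e\ \ge\ \text{the index of }\varepsilon_1\text{ on }\pi_{P(\varepsilon_1)}.\tag{4.3}$$

### 4.2. Levi subgroups of type $D$

Here we adapt the half-plane argument of [JPSS, §9]. After conjugation, $M\supset L$ and the numbers $u_i=\mathrm{Re}(s_0)+\langle\lambda,\varepsilon_i\rangle$ satisfy $u_1\le\dots\le u_n$. The group $M$ is generated by $L$ and the $\mathfrak g_{ij}$ with $u_i=u_j$.

The $\widehat L$-constituents of $r$ are the $\varepsilon_i$ and, for each $i<j$, an $8$-dimensional one with $u_\mu=(u_i+u_j)/2$. Duality replaces $u_1+u_n$ by $2-(u_1+u_n)$. So we may assume that $u_1+u_n>0$.

*Suppose that $u_2=u_n$.* This includes the case $n=2$. Then $M$ is the Levi subgroup of $P(\varepsilon_1)$, and by (4.2) only $\varepsilon_1$ contributes to $d$. So $d=1$, and $\varepsilon_1$ acts on $\tau$ by $\nu^{-s_0}$. Since $\tau$ is a subquotient of $\pi_{P(\varepsilon_1)}$, (4.3) gives $e\ge1$.

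*Suppose that $n=3$ and $u_2<u_3$.* Then $M\subset L_2$. By (4.2), only the $10$-dimensional $\widehat L_2$-constituent $r_2$ of $r$ contributes to $d$. The representation $\rho$ of $L_2$ induced from $\tau$ is irreducible and generic. By the theorem for $L_2$, some integral $Z^{L_2}(s,W^\rho,\Phi)$ has a pole of order $d$ at $s_0$. Dilating $\Phi$ multiplies this integral by a monomial, so we may take $\Phi$ supported as close to $0$ as we like.

Since $\pi$ is irreducible, it is also induced from $\rho$ along the parabolic subgroup opposite to $P(\omega_2)$. By second adjointness, $\rho$ embeds in $\pi_{P(\omega_2)}$. By Theorem 2.1, $W^\rho$ is the constant term of some $W\in\pi$.

In (2.2) with $k=2$, for both $W$ and $W^\rho$, the variable $x$ stays in a compact set, $|t_1|$ is bounded, and $|t_2|$ is small. So Theorem 2.1 gives
$$Z_2(s,W,\Phi)=Z^{L_2}(s,W^\rho,\Phi).$$
By (2.7), $e\ge d$.

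### 4.3. The Levi subgroup of type $C_2$

Here $G=GSp_6$ and $r=r'\oplus r''$. Each summand contains one of the weights $\varepsilon_1,\varepsilon_2$. Say that $r'$ contributes to $d$ and $r''$ to $d^*$.

Let $\chi$ vary in the one-dimensional torus of unramified characters of $M$ which act trivially on $r'$, and put $\pi_\chi=\mathrm{Ind}(\tau\chi)$. For general $\chi$ this representation is irreducible, has the same $d$, and has $d^*=0$. So its integrals have a pole of order $d$ at $s_0$. The character by which $\omega_2$ acts varies with $\chi$, so for general $\chi$ the Tate integral in (2.2) is regular at $s_0$. By Lemma 2.2, the index of $\varepsilon_1$ on $(\pi_\chi)_{P(\varepsilon_1)}$ is then at least $d$.

The geometric lemma filters this Jacquet module with two quotients, corresponding to $r'$ and $r''$. The action of $\varepsilon_1$ on the first is independent of $\chi$. On the second it is twisted by a character that varies with $\chi$, so for general $\chi$ the character $\nu^{-s_0}$ does not occur there. Hence the first quotient has index at least $d$. Taking $\chi=1$ and using (4.3), we get $e\ge d$.

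### 4.4. Levi subgroups of type $A$

The center of $M$ is connected. So $M$ is the quotient of a product of general linear groups by a central split torus. The local Langlands correspondence for $GL_a$ therefore attaches to $\tau$ a Weil–Deligne parameter $\phi$ with values in $\widehat M$. We write $\mathbf a$ for the standard representation of $GL_a(\mathbb C)$, up to duals and twists by characters.

**Lemma 4.3.** *Let $r'$ be a constituent of $r$, $r^\vee$ or $\widehat{\mathfrak g}/\widehat{\mathfrak m}$. In the last case assume that the supercuspidal support of $\tau$ lies on a Levi subgroup of semisimple rank at most $4$. Then $L(s,\tau,r')=L(s,r'\circ\phi)$.*

*Proof.* Both sides are determined by their $\gamma$-factors up to monomials. So by multiplicativity we may take $\tau$ supercuspidal. The constituents of $r$ and $r^\vee$ have the form $\mathbf a\otimes\mathbf b$ or $\wedge^2\mathbf a$. Those of $\widehat{\mathfrak g}/\widehat{\mathfrak m}$ come from maximal Levi subgroups of groups of type $A$, $C_2$, $C_3$, $D_4$ or $D_5$. They have one of the same two forms, or the form $\mathbf a\otimes\varrho$ with $\varrho=\mathrm{Sym}^2\mathbf 2$, $\mathbf 2\otimes\mathbf 2$ or $\wedge^2\mathbf 4$.

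Globalize a unitary twist of $\tau$ so that all its other finite components are unramified [Sh, Proposition 5.1]. The global transfers for the three $\varrho$ exist and are compatible with the local correspondence at every place [GJ, Ra, Ki, He1]. Comparing global functional equations identifies $\gamma(s,\tau,r',\psi)$ with a Rankin–Selberg $\gamma$-factor for general linear groups, or with Shahidi's twisted exterior square $\gamma$-factor. The former is the Artin factor by the local Langlands correspondence, and the latter by [He2, She]. $\square$

The rank condition holds in our situation. Otherwise $G=GE_6$, $M$ is maximal and $\tau$ is supercuspidal. Then $r$ is one of
$$\mathbf 6+\wedge^2\mathbf 6+\mathbf 6,\qquad \mathbf 2+\mathbf 2\otimes\mathbf 5+\wedge^2\mathbf 5+\mathbf 5,\qquad \mathbf 3+\mathbf 3\otimes\mathbf 2+\mathbf 3\otimes\mathbf 3+\mathbf 2\otimes\mathbf 3+\mathbf 3.$$
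Only $\wedge^2\mathbf 6$ and $\mathbf 3\otimes\mathbf 3$ can have a nontrivial $L$-factor, whereas two constituents must contribute.

Decompose $\widehat{\mathfrak g}=\widehat{\mathfrak m}\oplus\widehat{\mathfrak n}_P\oplus\widehat{\mathfrak n}_P^\vee$. On the first two summands $\phi$ has nonnegative exponents. Applying (S3) and Lemma 4.3 to the third, we find that
$$L(s,\mathrm{Ad}\circ\phi)\text{ is finite at }s=1.\tag{4.4}$$

Let $V\subset r$ be the space of vectors killed by the monodromy operator on which the Weil group acts by $\nu^{-s_0}$. Define $V^*\subset r^\vee$ in the same way with $\nu^{s_0-1}$. By Lemma 4.3, $\dim V=d$ and $\dim V^*=d^*$.

**Lemma 4.4.** *After possibly exchanging $V$ and $V^*$, the stabilizer of $V$ in $\widehat G$ is a parabolic subgroup whose Levi factor maps onto $GL(V)$.*

*Proof.* Let $x\in V$ and $y\in V^*$. The linear form $X\mapsto\langle y,Xx\rangle$ is an element of $\widehat{\mathfrak g}^\vee\simeq\widehat{\mathfrak g}$. It is killed by the monodromy operator, and the Weil group acts on it by $\nu^{-1}$. By (4.4) it is zero. Thus
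$$\langle V^*,\widehat{\mathfrak g}\,V\rangle=0.$$
Both spaces are nonzero, so neither meets an open $\widehat G$-orbit.

If $n=2$, the only nonzero orbit that is not open is the orbit of highest weight vectors, and it has codimension one. So $V$ lies in the closure of this orbit. It also lies in the line annihilating $\widehat{\mathfrak g}\,y$, for any nonzero $y\in V^*$. Hence $V$ is a highest weight line.

If $n=3$, the nonzero orbits have dimensions $17$, $26$ and $27$, the first being the orbit of highest weight vectors. Suppose that $V$ contains a vector $x$ of the second orbit. The annihilator of $\widehat{\mathfrak g}\,x$ is spanned by the differential $x^\#$ of the cubic norm $\mathrm N$. Since $x^{\#\#}=\mathrm N(x)x=0$, the vector $x^\#$ lies in the highest weight orbit of $r^\vee$. So $V^*$ is a highest weight line.

Otherwise every nonzero vector of $V$ lies in the highest weight orbit. Such subspaces are classified [LM, §4]. Each is conjugate to the span of the weight spaces
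$$\varepsilon_1,\ \ \varepsilon_1-\beta_1,\ \ \dots,\ \ \varepsilon_1-\beta_1-\dots-\beta_{d-1},$$
where $\beta_1,\dots,\beta_{d-1}$ is a chain in the Dynkin diagram of $\widehat G$ starting at the node of $\varepsilon_1$. The stabilizer is the standard parabolic subgroup obtained by removing the nodes adjacent to the chain (or the node of $\varepsilon_1$, if $d=1$). Its Levi factor maps onto $GL(V)$. $\square$

**Proposition 4.5.** *With $V$ as in Lemma 4.4, the index of $\varepsilon_1$ on $\pi_{P(\varepsilon_1)}$ is at least $d$.*

*Proof.* A tempered representation of a general linear group is fully induced from a discrete series representation. So after shrinking $M$ we may assume that $\tau$ is essentially square integrable, and still $\pi=\mathrm{Ind}_P^G\tau$.

Let $\widehat Q$ be the stabilizer of $V$. It contains the image of $\phi$, and also the center of $\widehat M$, which commutes with $\phi$. So $\widehat Q\cap\widehat M$ is a parabolic subgroup of $\widehat M$ containing the image of $\phi$.

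The parameter of a discrete series representation of $GL_a$ has a unique composition series. Hence there is a smallest parabolic subgroup $\widehat P_0$ of $\widehat M$ containing the image of $\phi$, and $\widehat P_0\subset\widehat Q$. Conjugating $\phi$ in $\widehat M$, we take $\widehat P_0$ standard, with Levi factor $\widehat M_0$. By [Ze, §9], the Jacquet module $\sigma=\tau_{P_0}$ is an irreducible supercuspidal representation of $M_0$. Its parameter $\phi_\sigma$ is the projection of $\phi$ to $\widehat M_0$.

The parameter $\phi_\sigma$ acts on $V$ by the scalar $\nu^{-s_0}$. A simple factor of $\widehat M_0$ acting nontrivially on $V$ would therefore be centralized by $\phi_\sigma$, which is impossible for supercuspidal $\sigma$. So the weights of $V$ are cocharacters of the center of $M_0$, and each of them acts on $\sigma$ by $\nu^{-s_0}$.

Let $Q\supset T$ be the parabolic subgroup of $G$ corresponding to $\widehat Q$, with Levi factor $M_Q\supset M_0$. By the geometric lemma, $\pi_Q$ has a subquotient induced from $\tau_{M\cap Q}$. So it has an irreducible subquotient $\rho$ with supercuspidal support $(M_0,\sigma)$.

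The map $\widehat M_Q\to GL(V)$ is dual to a homomorphism $\jmath:GL_d\to M_Q$ with normal image, whose diagonal cocharacters are the weights of $V$. Embed $\rho$ in a representation induced from an $M_Q$-conjugate of $\sigma$, and restrict functions to $\jmath(GL_d)$. Since the Weyl group of $M_Q$ permutes the weights of $V$, this gives a nonzero map
$$\rho\circ\jmath\longrightarrow\nu^{-s_0}\times\dots\times\nu^{-s_0}.$$
The target is irreducible, so the map is surjective. The Mellin transform of the spherical Whittaker function of the target is $(1-q^{s_0-s})^{-d}$. By Lemma 2.2 for $GL_d$, the cocharacter $\mathrm{diag}(t,1,\dots,1)$ has index at least $d$ on its Jacquet module of type $(1,d-1)$. For $d=1$ this is immediate.

Finally, conjugate $Q$ to a standard parabolic subgroup by the Weyl group. The first diagonal cocharacter of $\jmath$ becomes $\varepsilon_1$. By exactness, $\varepsilon_1$ has index at least $d$ on $\pi_{Q\cap P(\varepsilon_1)}$, which is a quotient of $\pi_{P(\varepsilon_1)}$. $\square$

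By (4.3) we get $e\ge d$. This completes the proof of Theorem 4.1. Together with Theorem 3.1, it proves the Theorem of the introduction.

## 5. Shalika Functionals and Exceptional Poles

**Definition.** A *Shalika functional* on $\pi$ is a linear form $\Lambda$ with $\Lambda(\pi(\iota(g)u)W)=\psi_f(u)\Lambda(W)$ for all $g\in GL_n$ and $u\in U$.

**Theorem 5.1.** *Let $\pi$ be irreducible, generic and tempered. The space of Shalika functionals on $\pi$ has dimension at most one. If it is nonzero, then $L(s,\pi,r)$ has a pole at $s=0$. The converse holds if $\pi$ is in the discrete series.*

For $1\le k\le n$, let $\mathcal L_k$ be the space of linear forms on $\pi$ which transform under $U\cap L_k$ by $\psi_f$, under $N^{(k)}$ by $\psi_N$, and under $\iota(P_k)$ by $|\det|^{(m+1)(n-k)}$.

**Lemma 5.2.** *If $\pi$ is irreducible and tempered, then $\dim\mathcal L_n\le1$.*

*Proof.* The space $\mathcal L_1$ is the space of Whittaker functionals. So it suffices to embed $\mathcal L_{k+1}$ in $\mathcal L_k$.

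Apply the Stone–von Neumann theorem to each of the pairings (2.5). It shows that every element of $\mathcal L_{k+1}$ is uniquely of the form $\int_{\mathfrak x^{\ge2}}\Lambda'\circ\pi(\exp X)\,dX$, taken as an iterated integral, where $\Lambda'$ is equivariant under $D_{2m+2}N^{(k+1)}$. The Jacobian of $GL_k$ on $\mathfrak x^{\ge2}$ shows that $\Lambda'$ transforms under $\iota(GL_k)$ by $|\det|^{(m+1)(n-k)-1}$.

The twisted coinvariants of $\pi$ under $D_{2m+2}N^{(k+1)}$ form a representation of the mirabolic group $GL_k\ltimes\mathfrak y^{-2m}$. Consider the first step of its Bernstein–Zelevinsky filtration [BZ]. The quotient on which $\mathfrak y^{-2m}$ acts trivially is a quotient of the Jacquet module along $P(\omega_k)$. A nonzero $\Lambda'$ factoring through it would give the exponent $\nu^{-k}$ of $\omega_k$ on $\pi_{P(\omega_k)}$, contradicting temperedness.

So $\Lambda'$ is determined by its restriction to the submodule, which is compactly induced from $P_k\ltimes\mathfrak y^{-2m}$. The modulus character of $P_k$ is $|\det|$, so Frobenius reciprocity identifies this restriction with an element of $\mathcal L_k$. $\square$

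*Proof of Theorem 5.1.* Shalika functionals lie in $\mathcal L_n$, which gives uniqueness.

For the second assertion we follow the argument used for $GL_{2n}$ in [Jo, §6.1], which goes back to [AKT]. Let $\Lambda\ne0$ be a Shalika functional. Then $\omega_n$ acts trivially on $\pi$. The form $J_n^*(1,\cdot)$ is defined by Proposition 2.5(ii), and it lies in the space $\mathcal L_n$ attached to $r^\vee$. By Lemma 5.2 it is a multiple of $\Lambda$. So (2.4) gives
$$Z^*(1,W,\Phi^*)=c\,\Lambda(W)\int_{F^n}\Phi^*(y)\,dy=c\,\Lambda(W)\,\Phi(0)$$
for a constant $c$. By (2.7), choose data with $Z(s,W,\Phi)=1$ and $\Phi(0)=0$. Then Theorem 3.1 shows that $\gamma(0,\pi,r,\psi)=0$. By (S2), $L(s,\pi,r)$ has a pole at $s=0$.

Conversely, let $\pi$ be in the discrete series and suppose that $s=0$ is a pole. By Theorem 4.1, some $Z(s,W,\Phi)$ has a pole there. By Proposition 2.5(ii), $J_n$ is regular at $0$. So the pole is exceptional: it comes from the Tate integral in (2.4), it is simple, and its residue has the form $\Lambda(W)\Phi(0)$ with $\Lambda\ne0$. The equivariance of $Z$ under the Shalika subgroup shows that $\Lambda$ is a Shalika functional. $\square$
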